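\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,hyperref,enumitem}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Tensor products of simple C*-algebras and finite projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05, 46L06}

\begin{document}
\begin{abstract}
The minimal tensor product of two exact, simple, unital, infinite dimensional C*-algebras is known to be either stably finite or purely infinite. It is shown that this dichotomy fails without exactness, which answers a question of Blackadar and R\o rdam. A separable, simple, unital, stably finite C*-algebra $A$ is constructed such that $A\otimes A$ is finite while $M_2(A\otimes A)$ is properly infinite. Infiniteness is derived from a matrix relation that a stably finite C*-algebra can satisfy, but not in two commuting ways. Finiteness is detected by Chern classes, over spaces whose dimensions are quadratic in the ranks of the bundles.
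\end{abstract}

\maketitle

\section{Introduction}
Let $A$ and $B$ be simple, unital, infinite dimensional C*-algebras, and let $A\otimes B$ be their minimal tensor product. Kirchberg proved in the 1990s that $A\otimes B$ is purely infinite as soon as one of the factors is not stably finite (see \cite[Theorem 4.1.10]{rordam-book}). If both factors are stably finite and exact, then they have tracial states by Haagerup's theorem \cite{haagerup}, and $A\otimes B$ is stably finite. So in the exact case $A\otimes B$ is always stably finite or purely infinite. This sets tensor products apart from general simple C*-algebras: R\o rdam \cite{rordam} constructed a simple nuclear C*-algebra with a finite and an infinite projection, and by the dichotomy it has no factorization as above.

Whether exactness is needed here is tied to the quasitrace problem (see \cite{milhoj-rordam}), which was recently answered in the negative by OpenAI \cite{openai}. As a consequence, the tensor product of two simple stably finite C*-algebras can be properly infinite \cite{openai}, and even purely infinite \cite[Section 5]{blackadar-rordam}. Thus the argument given above breaks down for non-exact C*-algebras, but its conclusion has remained undecided. Blackadar and R\o rdam ask in \cite[Section 5]{blackadar-rordam} whether $A\otimes B$ must still be stably finite or purely infinite when $A$ and $B$ are stably finite. Our main result says that the answer is no.

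\begin{theorem}\label{thm:main}
There exists a separable, simple, unital, infinite dimensional, stably finite C*-algebra $A$ such that $A\otimes A$ is finite and $M_2(A\otimes A)$ is properly infinite. In particular, $A\otimes A$ is neither stably finite nor purely infinite.
\end{theorem}

For this $A$, the simple C*-algebra $A\otimes M_2(A)$ contains both a nonzero finite projection and an infinite one. Moreover, $A\otimes A\otimes A$ is purely infinite by Kirchberg's theorem. The first three tensor powers of $A$ are therefore stably finite, neither stably finite nor purely infinite, and purely infinite, in that order.

The tensor products in \cite{openai} are shown to be infinite by a theorem of Haagerup in which one factor is the reduced C*-algebra of a free group. We need a source of infiniteness that leaves us free to design both factors. It is provided by the following relations, where $n\in\N$:
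\begin{equation}\label{relations}
y=(y_{r,s})\in M_{2n\times 8n}(A),\qquad \|y\|\leq 1,\qquad \sum_{r=1}^{2n}\sum_{s=1}^{8n} y_{r,s}^*y_{r,s}\geq 8n-\tfrac12 .
\end{equation}
They say that $y$ is close to being an isometry, in the weak sense that the diagonal entries of the positive matrix $1-y^*y$ add up to at most $\frac12$. A C*-algebra containing such a matrix has no tracial state, because $\sum_{r,s}y_{r,s}y_{r,s}^*\leq 2n$.

\begin{theorem}\label{thm:infinite}
Let $A$ and $B$ be unital C*-algebras in each of which the relations \eqref{relations} have a solution, with the same $n$. Then $M_{4n}(A\otimes B)$ is properly infinite.
\end{theorem}

Most of the paper is devoted to showing that \eqref{relations} can be solved in a simple C*-algebra whose tensor square is still finite.

\begin{theorem}\label{thm:finite}
Let $m\in\N$ and $n=2^{16}m$. There exists a separable, simple, unital, stably finite C*-algebra $A$ in which the relations \eqref{relations} have a solution and such that $M_m(A\otimes A)$ is finite.
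\end{theorem}

The proof of Theorem \ref{thm:finite} builds on earlier work in several ways. Characteristic classes were used to obstruct comparison in simple C*-algebras by Villadsen \cite{villadsen} and R\o rdam \cite{rordam}, and in their tensor powers by Toms \cite{toms}. From \cite{openai} we take the normalization of dimension expanding bundle maps, the separate treatment of small and large subspaces in the construction of such maps, and the testing of *-polynomials on vector bundles. Three further steps are needed. To obstruct a tensor square, the dimensions of the base spaces have to be quadratic in the ranks of the bundles, whereas in \cite{openai} they are linear for each fixed matrix size. To obtain \eqref{relations}, the expansion has to be almost the largest possible. And the C*-algebra has to be made simple without passing to a quotient, where the obstruction could be lost.

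\section{Preliminaries}\label{prelims}
A unital C*-algebra $A$ is called finite if all its isometries are unitaries, infinite otherwise, and stably finite if $M_l(A)$ is finite for every $l$. It is called properly infinite if it contains two isometries with orthogonal ranges. Thus $M_l(A)$ is properly infinite if and only if there is an isometry in $M_{l\times 2l}(A)$, and in that case there is one in $M_{l\times \rho}(A)$ for every $\rho\in\N$. The unit of a simple, unital, purely infinite C*-algebra is infinite. We will use two classical facts: an infinite, simple, unital C*-algebra is properly infinite \cite{cuntz}, and the minimal tensor product of two simple C*-algebras is simple \cite{takesaki}.

Vector bundles are complex, of finite rank, and equipped with Hermitian metrics. Bundle maps are continuous. We write $E(x)$ for the fibre of $E$ at $x$, and $E\boxtimes F$ for the external tensor product. If $E$ contains a trivial subbundle of rank $\rho$, then $E$ has the same Chern classes as the complement of this subbundle. Therefore,
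\begin{equation}\label{chern}
c_e(E)\neq 0\quad\Longrightarrow\quad\text{every trivial subbundle of $E$ has rank at most }\rank E-e.
\end{equation}

The following notation is in force from Section \ref{sec:expanding} on. We fix $m\in\N$ and put $n=2^{16}m$ and $d_i=32^i$ for $i\geq 0$. We let $X_0$ be a point, and set
\[
X_i=\C\mathrm{P}^{2md_i^2}\quad(i\geq 1),\qquad X=\prod_{i=0}^\infty X_i.
\]
Let $L_0$ be the trivial line bundle, and for $i\geq 1$ let $L_i$ be the hyperplane bundle of $X_i$. We use the same symbols for their pullbacks to $X$ or to a partial product. Finally, we define
\[
E_i=L_i\otimes\C^{d_i},\qquad H_x=\bigoplus_{i=0}^\infty E_i(x)\quad(x\in X).
\]
Note that $E_0$ is the trivial line bundle.

\section{Proof of Theorem \ref{thm:infinite}}\label{sec:infinite}
For a matrix $a\in M_N(D)$ over a C*-algebra $D$, let $\Tr(a)=\sum_{s=1}^N a_{s,s}\in D$. The next lemma is a form of the monogamy of entanglement; a related inequality for matrices appears in \cite{lin-kim-hsieh}.

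\begin{lemma}\label{lem:monogamy}
Let $A$ and $B$ be commuting C*-subalgebras of a C*-algebra $D$, and let $a\in M_N(A)$ and $b\in M_N(B)$ be positive. Then
\[
\|a^{1/2}b^{1/2}\|^2\leq \|\Tr(a)\|\cdot\|\Tr(b)\|.
\]
\end{lemma}
\begin{proof}
Represent $D$ faithfully on a Hilbert space $H$, and write $a^{1/2}=(\alpha_{i,j})$ and $b^{1/2}=(\beta_{j,k})$. Let $\xi,\eta\in H^{\oplus N}$. As $\alpha_{i,j}$ commutes with $\beta_{j,k}$, we have
\[
|\langle a^{1/2}b^{1/2}\xi,\eta\rangle|^2
=\Big|\sum_{i,j,k}\langle \alpha_{i,j}\xi_k,\beta_{j,k}^*\eta_i\rangle\Big|^2
\leq \sum_{i,j,k}\|\alpha_{i,j}\xi_k\|^2\cdot\sum_{i,j,k}\|\beta_{j,k}^*\eta_i\|^2 .
\]
Now $\sum_{i,j}\alpha_{i,j}^*\alpha_{i,j}=\Tr(a)$ and $\sum_{j,k}\beta_{j,k}\beta_{j,k}^*=\Tr(b)$. So the right side is at most $\|\Tr(a)\|\,\|\Tr(b)\|\,\|\xi\|^2\|\eta\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Let $y$ and $\tilde y$ be solutions of \eqref{relations} with entries in $A\otimes 1$ and $1\otimes B$, respectively. The matrices $a=1-y^*y$ and $b=1-\tilde y^*\tilde y$ are positive contractions with $\Tr(a),\Tr(b)\leq\frac12$. Lemma \ref{lem:monogamy} gives $\|a^{1/2}b^{1/2}\|\leq\frac12$. Applying the C*-identity to the row $(a^{1/2}\ \ b^{1/2})$, we get
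\[
\|a+b\|=\left\|\begin{pmatrix} a & a^{1/2}b^{1/2}\\ b^{1/2}a^{1/2} & b\end{pmatrix}\right\|\leq \frac32 .
\]
Let $w\in M_{4n\times 8n}(A\otimes B)$ be obtained by placing $y$ on top of $\tilde y$. Then $w^*w=2-a-b\geq\frac12$. Hence $w(w^*w)^{-1/2}$ is an isometry in $M_{4n\times 8n}(A\otimes B)$.
\end{proof}

\section{Expanding bundle maps}\label{sec:expanding}
Our aim here is to construct the bundle maps from which a solution of \eqref{relations} will be assembled.

The first lemma is due to OpenAI \cite[Lemma 3.2]{openai} for $\gamma=2$ and $\eta=\frac32$, and it is treated for integers $\gamma\geq2$ in \cite[Sections 3 and 4]{blackadar-rordam}. It is related to Gurvits's operator scaling \cite{gurvits}. We need a value of $\gamma$ that is not an integer, so we give the proof, which follows those sources.

\begin{lemma}\label{lem:scaling}
Let $\gamma>\eta>0$ be real numbers. Let $T_1,\dots,T_N\colon E\to F$ be maps of vector bundles over a compact metrizable space such that
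\[
\dim\sum_{s=1}^N T_s(S)\geq\gamma\dim S
\]
for every subspace $S$ of every fibre of $E$. Then there are bundle maps $Y_1,\dots,Y_N\colon E\to F$ such that $\sum_s Y_s^*Y_s=\eta\cdot 1$ and $\sum_s Y_sY_s^*\leq 1$.
\end{lemma}
\begin{proof}
Let $d=\rank E$. For an operator $P$ on $E(x)$ put $\Phi(P)=\sum_s T_sPT_s^*$, and for $P$ positive and invertible put
\[
f_x(P)=\log\det(1+\Phi(P))-\eta\log\det P .
\]
We will show that $f_x$ has a unique minimizer, which is continuous in $x$.

If $Q$ is a projection of rank $j\geq 1$, then $\Phi(Q)$ has rank at least $\lceil\gamma j\rceil$. The Grassmann bundles of $E$ are compact, so there is $c>0$, independent of $x$, $j$ and $Q$, such that the $\lceil\gamma j\rceil$-th largest eigenvalue of $\Phi(Q)$ is at least $c$. Let $\lambda_1\geq\dots\geq\lambda_d$ and $\mu_1\geq\mu_2\geq\cdots$ be the eigenvalues of $P$ and $\Phi(P)$. Since $P\geq\lambda_jQ$ for some projection $Q$ of rank $j$, we have $\mu_{\lceil u\rceil}\geq c\lambda_j$ whenever $0<u\leq\gamma j$. It follows that
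\[
\log\det(1+\Phi(P))\geq\sum_{j=1}^d\int_{\gamma(j-1)}^{\gamma j}\log(1+\mu_{\lceil u\rceil})\,du\geq\gamma\sum_{j=1}^d\log(1+c\lambda_j).
\]
Thus $f_x(P)\geq\sum_j\varphi(\lambda_j)$, where $\varphi(\lambda)=\gamma\log(1+c\lambda)-\eta\log\lambda$. The function $\varphi$ is bounded below and tends to $+\infty$ at $0$ and at $\infty$, while $f_x(1)$ is bounded in $x$. Hence each $f_x$ has a minimizer, and there is $\delta>0$ such that all minimizers, in all fibres, satisfy $\delta\leq P\leq\delta^{-1}$.

Two distinct positive invertible operators on $E(x)$ lie on a curve $P(u)=P^{1/2}e^{uK}P^{1/2}$, with $K\neq0$ selfadjoint. Let $e_1,\dots,e_d$ be an orthonormal basis with $Ke_j=\kappa_je_j$, and let $C$ be the matrix with columns $e^{u\kappa_j/2}T_sP^{1/2}e_j$. Then $\det(1+\Phi(P(u)))=\det(1+C^*C)$ is the sum of the principal minors of $C^*C$. This is a combination of exponential functions of $u$ with nonnegative coefficients. The empty minor contributes the constant $1$. The $1\times1$ minors contribute a positive multiple of each $e^{u\kappa_j}$, since the maps $T_s$ have no common kernel. So at least two different exponents occur, and the logarithm of the sum is strictly convex. As $\log\det P(u)$ is affine in $u$, the function $f_x(P(u))$ is strictly convex. This proves that the minimizer $P_x$ is unique.

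Working in a local unitary trivialization, suppose that $x_k\to x$. The sequence $(P_{x_k})$ stays in the compact set $\delta\leq P\leq\delta^{-1}$, and each of its limit points minimizes $f_x$. Hence $P_{x_k}\to P_x$, and $P=(P_x)_x$ is a bundle map.

Let $R=1+\Phi(P)$. The vanishing of the derivative of $f_x$ at $P_x$ means that $\sum_sT_s^*R^{-1}T_s=\eta P^{-1}$. The maps $Y_s=R^{-1/2}T_sP^{1/2}$ therefore satisfy $\sum_sY_s^*Y_s=\eta\cdot1$ and $\sum_sY_sY_s^*=1-R^{-1}\leq1$.
\end{proof}

\begin{lemma}\label{lem:generic}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $d,N,r\in\N$. There is a linear map $T\colon(\C^d)^{\oplus N}\to\C^r$ such that
\[
\dim(\ker T\cap S^{\oplus N})\leq\frac{2d}{r}\dim S
\]
for every subspace $S\subseteq\C^d$ with $N\dim S\leq r/2$.
\item Let $E$ and $F$ be smooth vector bundles over a closed manifold of real dimension $2h$, with $\rank F\geq 2\rank E>0$. There is a bundle map $T\colon E\to F$ whose kernel has dimension at most $h/\rank E$ in every fibre.
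\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fix integers $t$ and $j$ with $1\leq t\leq d$, $Nt\leq r/2$, and $2dt/r<j\leq Nt$. Consider the triples $(S,W,T)$, where $S\subseteq\C^d$ has dimension $t$, $W\subseteq S^{\oplus N}$ has dimension $j$, and $T$ vanishes on $W$. They form a complex manifold of dimension
\[
t(d-t)+j(Nt-j)+(Nd-j)r\leq Ndr+td-\frac{jr}{2}<Ndr .
\]
By Sard's theorem, the maps $T$ that occur in such triples form a null set. Any $T$ outside these finitely many null sets will do.

(ii) Let $e=\rank E$. In the total space of $\mathrm{Hom}(E,F)$, the linear maps with kernel of dimension $j$ form a submanifold of real codimension $2j(\rank F-e+j)\geq 2je$. If $j>h/e$, this exceeds the dimension of the base. A section transverse to these submanifolds therefore misses them.
\end{proof}

\begin{proposition}\label{prop:blocks}
Let $i\geq0$, and let $U\subseteq\C^{d_i}$ and $U'\subseteq\C^{d_{i+1}}$ be subspaces with $\dim U\geq d_i/2$ and $\dim U'\geq d_{i+1}/2$. There are bundle maps over $X$
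\[
Y_1,\dots,Y_{8n}\colon E_i\to(L_i\otimes U)^{\oplus n}\oplus(L_{i+1}\otimes U')^{\oplus n}
\]
such that $\sum_sY_s^*Y_s=(8n-\frac12)\cdot1$ and $\sum_sY_sY_s^*\leq1$.
\end{proposition}
\begin{proof}
Write $d=d_i$ and $N=8n$. It is enough to construct the maps over $X_i\times X_{i+1}$, whose complex dimension is
\[
h\leq 2m(1+32^2)d^2=2050\,md^2 .
\]
Apply Lemma \ref{lem:generic} (i) with $r=n\dim U\geq nd/2$, and tensor the resulting map with the identity of $L_i$. This gives $T'\colon E_i^{\oplus N}\to(L_i\otimes U)^{\oplus n}$. The bundle $(L_{i+1}\otimes U')^{\oplus n}$ has rank at least $16nd=2Nd$, so Lemma \ref{lem:generic} (ii) gives a map $T''\colon E_i^{\oplus N}\to(L_{i+1}\otimes U')^{\oplus n}$. Let $T=(T',T'')$.

Let $S$ be a subspace of dimension $t$ of a fibre of $E_i$, and let $j=\dim(\ker T\cap S^{\oplus N})$. If $t\leq d/32$, then $Nt\leq r/2$, and the choice of $T'$ yields
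\[
j\leq\frac{2dt}{r}\leq\frac{4t}{n}\leq\frac t4 .
\]
If $t>d/32$, then the choice of $T''$ yields
\[
j\leq\frac{h}{Nd}\leq\frac{2050\,md}{8n}\leq\frac{8200\,m}{n}\,t\leq\frac t4 .
\]
In both cases $\dim T(S^{\oplus N})\geq(N-\frac14)\dim S$. We conclude by applying Lemma \ref{lem:scaling} to the restrictions of $T$ to the $N$ summands of $E_i^{\oplus N}$, with $\gamma=N-\frac14$ and $\eta=N-\frac12$.
\end{proof}

\section{Simplicity}\label{sec:simple}
We now construct the C*-algebra of Theorem \ref{thm:finite}, as an algebra of operators on the spaces $H_x$. Besides the entries of $y$, it has generators whose purpose is to make every nonzero element full. For these generators to exist, a fixed fraction of almost every $E_i$ will be set aside for copies of a finite dimensional piece of a representation in which the element is large. These pieces play the role of the point evaluations in \cite{villadsen}.

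Let $\cP$ be the free unital complex *-algebra on the letters
\[
y_{r,s}\quad(1\leq r\leq2n,\ 1\leq s\leq8n)\qquad\text{and}\qquad z_{k,r}\quad(k,r\geq1).
\]
We say that $y_{r,s}$ has level $0$ and that $z_{k,r}$ has level $k$. Let $\cP_k$ be the unital *-subalgebra generated by the letters of level at most $k$. Choose a list $q_1,q_2,\dots$, with repetitions allowed, of all the elements of $\cP$ with coefficients in $\Q(\sqrt{-1})$, such that $q_k\in\cP_{k-1}$ for all $k$. Representations will be unital *-representations by bounded operators.

Let $p_0=(8n-\frac12)^{-1/2}\cdot 1$. For $k\geq1$ we will choose $p_k\in\cP_{k-1}$ and $\ell_k\in\N$. By the \emph{matrix of level $j$} we mean $(y_{r,s})$ if $j=0$, and the column $(z_{j,r})_{r\leq\ell_j}$ if $j\geq1$. Let us say that a representation $\pi$ satisfies $(\mathrm R_j)$ if it sends the matrix of level $j$ to a contraction, sends the remaining letters of level $j$ to $0$, and
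\begin{equation}\label{lower}
\sum_{g}\|\pi(p_jg)v\|^2\geq\|v\|^2\quad\text{for every vector }v,
\end{equation}
where $g$ runs over the letters of level $j$. Thus $(\mathrm R_0)$ is exactly \eqref{relations}.

Given a representation $\pi$, a subspace $W$, and $p\in\cP$, let $[p]W$ denote the span of the spaces $\pi(w)W$, where $w$ is the empty word or a terminal segment of a monomial occurring in $p$. It contains $W$ and $\pi(p)W$, and it is finite dimensional if $W$ is.

Let $k\geq1$ and suppose that $p_j$ and $\ell_j$ have been chosen for $1\leq j<k$. There are two cases.

\emph{Case 1: some representation $\pi_k$ of $\cP_{k-1}$ satisfies $(\mathrm R_0),\dots,(\mathrm R_{k-1})$ and $\|\pi_k(q_k)\|>1$.} Fix one, put $p_k=q_k$, and choose a unit vector $\xi_k$ with $\|\pi_k(p_k)\xi_k\|\geq1$. Only finitely many letters act nontrivially under $\pi_k$. So we can choose, from left to right, finite dimensional subspaces
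\[
F_{k,k-1}\subseteq F_{k,k-2}\subseteq\dots\subseteq F_{k,0}\subseteq G_k
\]
of the Hilbert space of $\pi_k$ such that
\begin{enumerate}[label=(\alph*)]
\item $[p_k](\C\xi_k)\subseteq F_{k,k-1}$,
\item $[p_j](\pi_k(g)F_{k,j})\subseteq F_{k,j-1}$ for $1\leq j<k$ and all letters $g$ of level $j$,
\item $\pi_k(g)F_{k,0}\subseteq G_k$ for all letters $g$ of level $0$.
\end{enumerate}

\emph{Case 2: there is no such representation.} Put $p_k=1$, $G_k=\C$, $\xi_k=1$, and $F_{k,j}=0$ for $j<k$. All terms below in which $\pi_k$ acts on $F_{k,j}$ are then understood to be zero.

In either case, let
\[
\mu_{i,k}=\Big\lfloor\frac{d_i}{2^{k+1}\dim G_k}\Big\rfloor,\qquad M_{i,k}=L_i\otimes\C^{\mu_{i,k}},\qquad \cM_k(x)=\bigoplus_{i=0}^\infty M_{i,k}(x).
\]
Let $i_k$ be the least $i$ with $\mu_{i,k}\geq1$, and let $\ell'=2^{k+2}\dim G_k$. For $i\geq i_k$ we have $d_i\leq\ell'\mu_{i,k}$, so there is an isometric bundle map $E_i\to M_{i,k}^{\oplus\ell'}$. Since $X$ is compact, $L_{i_k}^*\otimes\bigoplus_{i<i_k}E_i$ embeds in a trivial bundle. So there is also an isometric bundle map $\bigoplus_{i<i_k}E_i\to M_{i_k,k}^{\oplus\ell''}$ for some $\ell''$. We put $\ell_k=\ell'+\ell''$. The direct sum of these maps is an isometry
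\[
V_k=(V_{k,r})_{r\leq\ell_k}\colon H_x\to\cM_k(x)^{\oplus\ell_k}
\]
for each $x\in X$. We set $V_{k,r}=0$ for $r>\ell_k$. This completes the recursion.

For each $i$ we have $\sum_{k\geq1}\mu_{i,k}\dim G_k\leq d_i/2$. We may therefore fix orthogonal decompositions
\[
\C^{d_i}=U_i\oplus\bigoplus_{k\geq1}G_k\otimes\C^{\mu_{i,k}},\qquad\dim U_i\geq d_i/2 .
\]
Suppressing $x$ from the notation, we get
\[
H_x=\bigoplus_{k=0}^\infty\cK_k,\qquad\text{where}\quad\cK_0=\bigoplus_{i=0}^\infty L_i(x)\otimes U_i\quad\text{and}\quad\cK_k=G_k\otimes\cM_k\quad(k\geq1).
\]

We attach two operators $g'$ and $g''$ on $H_x$ to each letter $g$, of level $j$ say. Let $P_{k,j}$ be the orthogonal projection onto $F_{k,j}$, and let
\[
Q_j=\bigoplus_{k>j}P_{k,j}\otimes1_{\cM_k},\qquad g'=\bigoplus_{k>j}\pi_k(g)P_{k,j}\otimes1_{\cM_k},
\]
both being zero on $\cK_0,\dots,\cK_j$. This makes sense by (b) and (c). If $j\geq1$, let
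\[
z_{j,r}''v=\xi_j\otimes V_{j,r}v\qquad(v\in H_x).
\]
For $j=0$, apply Proposition \ref{prop:blocks} to $U_i$ and $U_{i+1}$. The row $(Y_1,\dots,Y_{8n})$ is a contraction from $E_i^{\oplus8n}$ to $(L_i\otimes U_i)^{\oplus n}\oplus(L_{i+1}\otimes U_{i+1})^{\oplus n}$. For different $i$ these targets are orthogonal in $\cK_0^{\oplus n}\oplus\cK_0^{\oplus n}$. Summing over $i$, we obtain a contraction $y''=(y_{r,s}'')\colon H_x^{\oplus8n}\to\cK_0^{\oplus2n}$ such that
\begin{equation}\label{ysecond}
\sum_{r,s}\|y_{r,s}''v\|^2=(8n-\tfrac12)\|v\|^2\qquad(v\in H_x).
\end{equation}
In all cases, the range of $g''$ lies in $\cK_j$ and the range of $g'$ lies in $\bigoplus_{k>j}\cK_k$. Let $\sigma_x$ be the representation of $\cP$ on $H_x$ given by
\[
\sigma_x(g)=g'+g''(1-Q_j)\qquad(g\text{ a letter of level }j).
\]

\begin{lemma}\label{lem:copies}
Let $1\leq j\leq k$, with $k$ in Case 1. Let $p\in\cP_{j-1}$ and $v\in G_k$ be such that $[p](\C v)\subseteq F_{k,j-1}$. Then $\sigma_x(p)(v\otimes\zeta)=\pi_k(p)v\otimes\zeta$ for all $\zeta\in\cM_k$.
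\end{lemma}
\begin{proof}
Let $g$ be a letter of level $l<j$ and let $u\in F_{k,j-1}\subseteq F_{k,l}$. Then $u\otimes\zeta$ is in the range of $Q_l$, so $\sigma_x(g)(u\otimes\zeta)=\pi_k(g)u\otimes\zeta$. The range of $g''$ lies in $\cK_l$, which is orthogonal to $\cK_k$. Hence
\[
\sigma_x(g^*)(u\otimes\zeta)=P_{k,l}\pi_k(g^*)u\otimes\zeta,
\]
and this equals $\pi_k(g^*)u\otimes\zeta$ provided that $\pi_k(g^*)u\in F_{k,j-1}$. By the hypothesis on $v$, these two formulas can be applied successively to the factors of each monomial of $p$.
\end{proof}

\begin{proposition}\label{prop:relations}
For every $x\in X$ and $j\geq0$, the representation $\sigma_x$ satisfies $(\mathrm R_j)$.
\end{proposition}
\begin{proof}
The image of the matrix of level $j$ is the sum of the matrices with entries $g'$ and $g''(1-Q_j)$. The first is a contraction because $\pi_k$ satisfies $(\mathrm R_j)$ for $k>j$. The second is a contraction because $y''$ and $V_j$ are. Their initial spaces are orthogonal, and so are their ranges. Hence the sum is a contraction. For $j\geq 1$ and $r>\ell_j$ we have $z_{j,r}'=z_{j,r}''=0$.

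To prove \eqref{lower}, write $v=v'+v''$, where $v'=Q_jv=\sum_{k>j}v_k'$ and $v_k'\in F_{k,j}\otimes\cM_k$. Let $g$ be a letter of level $j$. Then
\[
\sigma_x(p_jg)v'=\sum_{k>j}(\pi_k(p_jg)\otimes1)v_k'\in\bigoplus_{k>j}\cK_k .
\]
This is immediate for $j=0$, and it follows from (b) and Lemma \ref{lem:copies} for $j\geq1$. Since $\pi_k$ satisfies $(\mathrm R_j)$, we get $\sum_g\|\sigma_x(p_jg)v'\|^2\geq\|v'\|^2$.

We claim next that $\sigma_x(p_jg)v''\in\cK_j$ and that $\sum_g\|\sigma_x(p_jg)v''\|^2\geq\|v''\|^2$. For $j=0$ this holds by \eqref{ysecond}. For $j\geq1$ in Case 1, (a) and Lemma \ref{lem:copies} give
\[
\sigma_x(p_jz_{j,r})v''=\pi_j(p_j)\xi_j\otimes V_{j,r}v''.
\]
The claim follows, as $\|\pi_j(p_j)\xi_j\|\geq1$ and $V_j$ is an isometry. In Case 2 the same formula holds with $\xi_j$ in place of $\pi_j(p_j)\xi_j$, since $p_j=1$.

For each $g$ the vectors $\sigma_x(p_jg)v'$ and $\sigma_x(p_jg)v''$ are orthogonal. Adding the two estimates gives \eqref{lower}.
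\end{proof}

In particular, all letters act as contractions. We can therefore define $\sigma=(\sigma_x)_{x\in X}$ and
\begin{equation}\label{defA}
A=\overline{\sigma(\cP)}\subseteq\prod_{x\in X}B(H_x).
\end{equation}

\begin{proposition}\label{prop:simple}
The C*-algebra $A$ is separable, unital and simple, and the relations \eqref{relations} have a solution in it.
\end{proposition}
\begin{proof}
Only simplicity remains to be shown. Let $\psi$ be a unital *-homomorphism from $A$ onto a nonzero C*-algebra. Suppose that $\|\sigma(q_k)\|>1$. Then $\|\sigma_x(q_k)\|>1$ for some $x$. By Proposition \ref{prop:relations}, the restriction of $\sigma_x$ to $\cP_{k-1}$ shows that $k$ is in Case 1, and so $p_k=q_k$. Writing $a=\sigma(q_k)$ and $z_r=\sigma(z_{k,r})$, we get from $(\mathrm R_k)$ that
\[
\sum_{r=1}^{\ell_k}z_r^*z_r\leq1\leq\sum_{r=1}^{\ell_k}z_r^*a^*az_r .
\]
Applying $\psi$, we find that $\|\psi(a)\|\geq1$. The set $\{q_k\}$ is closed under multiplication by rational numbers, so it follows that $\|\psi(\sigma(q_k))\|=\|\sigma(q_k)\|$ for all $k$. Thus $\psi$ is isometric on a dense subset of $A$, and hence injective.
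\end{proof}

\section{Finiteness}\label{sec:finite}
It remains to bring in the Chern classes and deduce Theorems \ref{thm:finite} and \ref{thm:main}. Let $E_{\leq R}=E_0\oplus\dots\oplus E_R$.

\begin{lemma}\label{lem:obstruction}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $l\in\N$ there is $\rho_l\in\N$ such that, for all $R$, every trivial subbundle of $E_{\leq R}^{\oplus l}$ has rank at most $\rho_l$.
\item For all $R$, every trivial subbundle of the bundle $(E_{\leq R}\boxtimes E_{\leq R})^{\oplus m}$ over $X\times X$ has rank at most $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
By fixing the remaining coordinates, we may replace $X$ by $X_0\times\dots\times X_R$. Its cohomology ring is
\[
\Z[u_1,\dots,u_R]/(u_i^{2md_i^2+1}\mid i=1,\dots,R),\qquad u_i=c_1(L_i).
\]

(i) The total Chern class of $E_{\leq R}^{\oplus l}$ is $\prod_{i=1}^R(1+u_i)^{ld_i}$. It contains the nonzero monomial $\prod_iu_i^{\min(ld_i,\,2md_i^2)}$ with a positive coefficient. By \eqref{chern} we can take
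\[
\rho_l=l+\sum_{i=1}^\infty\max(0,\,ld_i-2md_i^2),
\]
where only finitely many terms are nonzero.

(ii) Let $u_i$ and $v_i$ be the generators coming from the two copies of the base, and put $u_0=v_0=0$. The bundle in question is the direct sum of a trivial bundle of rank $m$ and
\[
W=\bigoplus_{\substack{0\leq i,j\leq R\\(i,j)\neq(0,0)}}(L_i\boxtimes L_j)^{\oplus md_id_j}.
\]
By \eqref{chern}, it suffices to check that the top Chern class $\prod_{(i,j)\neq(0,0)}(u_i+v_j)^{md_id_j}$ of $W$ is nonzero. All coefficients in its expansion are nonnegative, so one nonzero monomial is enough. From the factors indexed by $(i,j)$, pick $u_i$ if $i\geq j$ and $v_j$ if $i<j$. Neither $u_0$ nor $v_0$ is picked. In the resulting monomial, the exponents of $u_i$ and $v_i$ are at most $md_i(d_0+\dots+d_i)\leq2md_i^2$. So this monomial is nonzero.
\end{proof}

\begin{lemma}\label{lem:band}
For each $p\in\cP$ there is $R$ such that the operators $\sigma_x(p)$, $x\in X$, restrict to a bundle map $E_0\to E_{\leq R}$.
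\end{lemma}
\begin{proof}
Consider the families of bounded operators on the spaces $H_x=\bigoplus_iE_i(x)$ whose matrix entries $E_i\to E_{i'}$ are bundle maps, with only finitely many of these maps nonzero in each row and each column. They form a unital *-algebra. It contains $Q_j$ and $g'$, which act on each $E_i=L_i\otimes\C^{d_i}$ by a constant matrix. It contains $y_{r,s}''$, which maps $E_i$ to $E_i\oplus E_{i+1}$, and $z_{k,r}''$, which maps $E_i$ to $E_{\max(i,i_k)}$. Hence it contains $\sigma(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $A$ be as in \eqref{defA}. By Proposition \ref{prop:simple}, $A$ is simple, and therefore so is $A\otimes A$. It thus suffices to show that neither $M_l(A)$, for any $l$, nor $M_m(A\otimes A)$ is properly infinite.

Suppose that $M_l(A)$ is properly infinite, and let $\rho=\rho_l+1$. There is an isometry in $M_{l\times\rho}(A)$. Choose $w\in M_{l\times\rho}(\cP)$ such that $\sigma(w)$ is at distance less than $1$ from it. Then $\sigma_x(w)$ is injective for every $x$. By Lemma \ref{lem:band}, these operators restrict to a fibrewise injective bundle map $E_0^{\oplus\rho}\to E_{\leq R}^{\oplus l}$ for some $R$. Its image is a trivial subbundle of rank $\rho$, contradicting Lemma \ref{lem:obstruction} (i).

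Suppose now that $M_m(A\otimes A)$ is properly infinite, so that $M_{m\times2m}(A\otimes A)$ contains an isometry. Choose an $m\times2m$ matrix $w$ over the algebraic tensor product $\cP\odot\cP$ such that $(\sigma\otimes\sigma)(w)$ is at distance less than $1$ from it. For $x,x'\in X$, the tensor product of the coordinate representations of $A$ on $H_x$ and $H_{x'}$ is a unital representation of the minimal tensor product. Hence $(\sigma_x\otimes\sigma_{x'})(w)$ is injective. Applying Lemma \ref{lem:band} to the finitely many elements of $\cP$ that appear in $w$, we get a fibrewise injective bundle map
\[
(E_0\boxtimes E_0)^{\oplus2m}\to(E_{\leq R}\boxtimes E_{\leq R})^{\oplus m}
\]
over $X\times X$, for some $R$. This contradicts Lemma \ref{lem:obstruction} (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B$ be given by Theorem \ref{thm:finite} with $m=9$. It has no tracial state, so it is infinite dimensional. By Theorem \ref{thm:infinite}, there is a least $k$ such that $M_k(B\otimes B)$ is infinite. Then $M_l(B\otimes B)$ is infinite exactly when $l\geq k$, and so $k\geq10$. Let $a$ be the largest integer with $a^2<k$. Since $a\geq3$, we have
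\[
a^2<k\leq(a+1)^2\leq2a^2 .
\]
The C*-algebra $A=M_a(B)$ is separable, simple, unital, infinite dimensional and stably finite. Its tensor square $A\otimes A\cong M_{a^2}(B\otimes B)$ is finite. Finally, $M_2(A\otimes A)\cong M_{2a^2}(B\otimes B)$ is simple and infinite, and hence properly infinite.
\end{proof}

\begin{remark}
If a tensor product of two simple, unital, infinite dimensional C*-algebras violates the dichotomy, then both factors are stably finite and at least one of them has no tracial state. That factor is not exact, by Haagerup's theorem. In Theorem \ref{thm:main} neither factor has a tracial state, and this is built into Theorem \ref{thm:infinite}. We do not know whether the dichotomy holds when one of the two factors is exact, or has a tracial state.
\end{remark}

\end{document}
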